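\documentclass[doublecol]{epl2}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\title{Cut-off of the mode-coupling transition by critical fluctuations:
exact asymptotics of the relaxation times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Cut-off of the mode-coupling transition by critical fluctuations}
\institute{}

\abstract{
We study the stochastic beta-relaxation equation, which re-sums the leading
divergent corrections to mode-coupling theory, in dimensions $D\le 3$. We
derive a comparison principle for this equation and use it to bound its
solutions at all times. We prove that at any distance beyond the
mode-coupling transition every point of the system leaves the plateau, with
the von Schweidler exponent. We then obtain the exact leading asymptotics of
the relaxation time. In $D=3$ its logarithm grows as the power $5/4$ of the
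separation parameter, with a coefficient given in closed form. The
relaxation time of a typical point is much longer and grows as a double
exponential.
}

\begin{document}

\maketitle

\section{Introduction}

The mode-coupling theory (MCT) \cite{Goetzebook} describes the onset of
glassy dynamics using only the static structure of a fluid. It predicts a
sharp transition, beyond which density correlations stay on a plateau
forever. Real fluids show a cross-over instead. A theory of corrections to
MCT should therefore explain why the plateau decays and say how long this
takes.

Szamel, Flenner and Hayakawa \cite{SFH} addressed the first question
diagrammatically. They identified corrections to the long-time limit of the
memory function that, in three dimensions, diverge as $\epsilon^{-1/4}$,
where $\epsilon$ is the distance from the transition. A ladder sum of these
corrections cancels the mode-coupling term as $\epsilon\to 0$. This
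suggested that critical fluctuations remove the transition.

The leading divergences have since been re-summed to all orders. Building
on a static mapping onto a random field problem \cite{FPRR}, Rizzo
\cite{Rizzo} found that they are generated by the $\beta$-relaxation
equation of MCT with a random separation parameter. Recently, Laudicina,
Janssen and Szamel \cite{LJS} derived this stochastic beta-relaxation (SBR)
equation from the diagrammatic approach of Ref.~\cite{SFH} and calculated
its coefficients for hard spheres.

Less is known about the solutions of the SBR equation. Rizzo and Voigtmann
\cite{RV1} solved it without the gradient term. In that case different
points decouple and some of them never relax. The full equation has been
integrated numerically \cite{RV2,LPJVR}. The results indicate that rare
liquid regions make the whole system relax, as anticipated in
Ref.~\cite{Rizzo}; rare regions also control spinodals of random magnets
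\cite{NBT}. To our knowledge, neither the decay of the plateau at every
point nor the asymptotic relaxation time has been derived from the full
equation.

Here we derive both, for $D\le3$. The main tool is a comparison principle,
which holds in spite of the non-linear memory term. It shows that the
averaged correlator relaxes on a time scale set by the probability of a
critical droplet. The static problem that determines this droplet is known
from the theory of disordered superconductors. Larkin and Ovchinnikov
\cite{LO} found its solution in $D=3$, and Skvortsov and Feigel'man
\cite{SF} related it to dimensional reduction \cite{PS}. What is new here is
the dynamics. In particular, we find that a droplet melts its surroundings
only logarithmically in time, so that a typical point relaxes much later
than the averaged correlator.

\section{Stochastic equation for the re-summed expansion}

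According to Refs.~\cite{Rizzo,LJS}, the deviation of the intermediate
scattering function from its critical plateau is proportional to
$\langle g(\bx,t)\rangle$, where
\begin{equation}\label{sbr}
\sigma+s(\bx)=-\alpha\nabla^2 g-\lambda g^2+\partial_t (g*g).
\end{equation}
Here $(f*g)(t)=\int_0^t f(t-t')g(t')dt'$, $\sigma\propto\epsilon$ is the
separation parameter, and $1/2\le\lambda<1$. The brackets denote an average
over a centered Gaussian field with
$\langle s(\bx)s(\bx')\rangle=\Delta\sigma^2\delta(\bx-\bx')$. At short
times $g\simeq(t_0/t)^a$. The exponents $0<a<1/2$ and $0<b\le1$ satisfy
$\lambda=\Gamma^2(1-a)/\Gamma(1-2a)=\Gamma^2(1+b)/\Gamma(1+2b)$.

We consider $\sigma>0$, where MCT predicts that $g$ tends to $g_0/2$, with
$g_0=2\sqrt{\sigma/(1-\lambda)}$. We write $g=g_0(1/2-\phi)$, measure times
in units of $t_0g_0^{-1/a}$ and lengths in units of $\xi$, and define
\begin{equation}\label{eta}
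\xi^2=\frac{\alpha}{2\sqrt{\sigma(1-\lambda)}},\qquad
\eta^2=\frac{\Delta\sigma^2}{16\sigma^2\xi^D}.
\end{equation}
Equation (\ref{sbr}) becomes $(1-\nabla^2)\phi-Q(\phi,\phi)=h$, where
$h=-s/4\sigma$ is a white noise of strength $\eta^2$ and
\begin{equation}
Q(f,g)=\frac{\partial_t(f*g)-\lambda fg}{1-\lambda}.
\end{equation}

Let $\cG=(1-\nabla^2)^{-1}$, which has a positive kernel of unit integral,
and let $Z=\cG h$. At lowest order the long-time limit of $\phi$ is $Z$. In
$D=3$ the corresponding variance of $g$ is
$g_0^2\eta^2/8\pi\propto\epsilon^{-1/4}$, which is the divergence found in
Ref.~\cite{SFH}. Higher orders form a series in
$\eta^2\propto\epsilon^{(D-8)/4}$.

To remove the white noise we set $\phi=Z+v$. Then
\begin{equation}\label{E}
E[v]\equiv(1-\nabla^2)v-Q(Z+v,Z+v)=0.
\end{equation}
By a solution we mean a function $v$ on $\mathbb{R}^D\times(0,\infty)$ that
is $C^2$ in $\bx$, is $C^1$ and non-decreasing in $t$, and satisfies
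$t^av\to-1$ as $t\to0$, uniformly on bounded sets\footnote{For smooth
solutions in a periodic box, monotonicity follows from the equation. By
time scale invariance, $u=t\partial_tv$ obeys
$(1-\nabla^2)u=2Q(\phi,u)$, and $u\simeq at^{-a}>0$ at short times. At a
first zero of $u$ the left side would be non-positive, whereas the right
side would be a positive multiple of
$\int_0^t\dot\phi(t-t')u(t')dt'>0$.}. As in
Refs.~\cite{Rizzo,LJS,RV1,RV2}, we take the existence of a solution for
granted. We do not need its uniqueness.

We can now state the results. Let $B_-(\bx)$ and $B_+(\bx)$ be the lower
and upper limits of $\phi(\bx,t)/t^b$ as $t\to\infty$. Let $\tau$ be the
time at which $\langle g\rangle$ first vanishes, and $\tau(\bx)$ the time at
which $g(\bx,t)$ does. First, for every $\eta>0$, with probability one,
\begin{equation}\label{res1}
0<B_-(\bx)\le B_+(\bx)<\infty\quad\text{for all }\bx .
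\end{equation}
Second, as $\eta\to0$, for every $q>0$,
\begin{equation}\label{res2}
\eta^2\ln\langle B_\pm^q\rangle\to-A_D,\qquad \eta^2\ln\tau\to A_D/b .
\end{equation}
Third, at any fixed point, as $\eta\to0$,
\begin{equation}\label{res3}
\eta^2\ln\ln\tau(\bx)\to A_D/D\quad\text{in probability}.
\end{equation}
The constant $A_D$ is defined in Eq.~(\ref{AD}) below. Its values in two
and three dimensions are $A_2=2\pi/3$ and $A_3=24\pi/5$.

The derivation uses two sets of elementary facts. First,
$Q(t^p,t^q)=\kappa(p,q)t^{p+q}$, where
\begin{equation}
(1-\lambda)\kappa(p,q)=\frac{\Gamma(1+p)\Gamma(1+q)}{\Gamma(1+p+q)}-\lambda .
\end{equation}
Thus $\kappa(0,q)=1$, $\kappa(-a,-a)=\kappa(b,b)=0$ and
$\kappa(2,2)\le-2/3$. Since $\ln\Gamma$ is strictly convex, $\kappa(p,q)$
increases with $q$ when $p<0$. Hence $\kappa(-a,q)\ge1$ for $q\ge0$, and
$\kappa(-a,-a/2)$ and $\kappa(-a/2,-a/2)$ are positive.

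Second, for $D\le3$ the stationary Gaussian field $Z$ is locally H\"older
continuous, and its maximum over a ball of large radius $R$ is
$O(\eta\sqrt{\ln R})$ almost surely \cite{AT}. We define
\begin{equation}
\begin{split}
m(\bx)&=1+\max_{|\bx'-\bx|\le1}|Z(\bx')|,\\
N(\bx)&=\sup_{\bx'}\frac{|Z(\bx')|}{1+|\bx'-\bx|}.
\end{split}
\end{equation}
The law of $N/\eta$ does not depend on $\eta$. Like any finite Gaussian
supremum, it has finite moments of all orders. Below, $C$ and $c$ are
positive constants that may change from line to line. They never depend on
$\eta$, $R$, $t$ or the realization of the noise.

\section{Comparison principle and general bounds}

We compare $v$ with trial functions $f$ that are non-decreasing in $t$ and
are finite sums of powers $t^p$, $p\ge-a$, with $C^2$ coefficients. Suppose
that $u=f-v$ is non-negative in some region up to time $t$, and vanishes at
time $t$ at an interior point. At this point $\nabla^2u\ge0$ and
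\begin{equation}
E[f]=E[f]-E[v]=-\nabla^2u-\frac{\partial_t(K*u)}{1-\lambda},
\end{equation}
where $K=2Z+f+v$ is non-decreasing in time. The increment of $K*u$ between
$t-\Delta t$ and $t$ is
\begin{multline}
\int_0^{t-\Delta t}\left[K(t-t')-K(t-\Delta t-t')\right]u(t')dt'\\
+\int_{t-\Delta t}^tK(t-t')u(t')dt' .
\end{multline}
The first integral is non-negative and the second is $O(\Delta t^{2-a})$.
Therefore $E[f]\le0$ at the contact.

It follows that if $f>v$ at short times and at the boundary of a bounded
region, and $E[f]>0$ inside, then $f>v$ in this region at all times. The
same holds with all three inequalities reversed. We call such functions
upper and lower barriers. The argument is a non-linear counterpart of the
maximum principle for fractional diffusion \cite{Luchko}.

We first bound $v$ using only the local noise. As in the method of Keller
and Osserman \cite{KO}, we take barriers that diverge at the boundary. On
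the unit ball around $\bx$ let $d=1-|\bx'-\bx|^2$ and $m=m(\bx)$. Note that
$\nabla^2d^{-p}\le Cd^{-p-2}$ for fixed $p>0$. For $f=-2t^{-a}-U$ with
$U=C_0md^{-2}$ we get
\begin{equation}
E[f]=\nabla^2U-U-(U-Z)^2-[2+4(U-Z)]t^{-a}.
\end{equation}
For large $C_0$ we have $U-Z\ge U/2$ and $\nabla^2U<U^2/4$, so $E[f]<0$.
Thus
\begin{equation}\label{low}
v(\bx,t)\ge-2t^{-a}-C_0m(\bx).
\end{equation}

Next we take $f=2m-z+y$, where $z=t^{-a}/2$,
$y=(2\Lambda md^{-2})^nt^2$ and $n=1+2/a$. With this choice of $n$,
\begin{equation}\label{interp}
z+y\ge z^{1-1/n}y^{1/n}\ge\Lambda md^{-2}.
\end{equation}
Since $m\le Z+2m\le3m$, for large $\Lambda$ we find
\begin{align}
E[f]&\ge mz-9m^2+y\left(2z+\tfrac23y-6m-Cd^{-2}\right)\nonumber\\
&\ge m(z+y)-9m^2>0.
\end{align}
Consequently,
\begin{equation}\label{crude}
v\le2m-t^{-a}/2+Cm^nt^2 .
\end{equation}

To replace $t^2$ by $t^b$ we use
\begin{equation}
M(\bx')=2(1+N(\bx))\left(r_0^2+|\bx'-\bx|^2\right)^{1/2}.
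\end{equation}
For a large constant $r_0$ we have $M\ge m$, $\nabla^2M\ge0$ and
$\nabla^2M^n\le M^n/2$ everywhere. Let $f=-M+\Lambda'M^nt^b$ with
$\Lambda'$ large. For $t\le1$, Eq.~(\ref{crude}) gives
$f-v\ge-3M+t^{-a}/2+(\Lambda'-C)M^nt^2$, which is positive by the estimate
used in Eq.~(\ref{interp}). Because $m/M\to0$ at infinity,
Eq.~(\ref{crude}) also gives $f>v$ outside a bounded region during any
finite time interval. Finally, for $t\ge1$,
$E[f]\ge\Lambda'M^n/2-M-4M^2>0$. A first contact is thus impossible, and
\begin{equation}\label{up}
v(\bx,t)\le C(1+N(\bx))^n\,t^b .
\end{equation}

\section{Critical droplet}

We now consider the static equation $(1-\nabla^2)\phi-\phi^2=J$ with a
square integrable source $J$, for $\phi$ in the Sobolev space $H^2$. We call
$\phi$ stable if $\cL_\phi=1-\nabla^2-2\phi$ is non-negative, and marginal
if the lowest eigenvalue of $\cL_\phi$ is zero. The essential spectrum
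starts at 1, so this eigenvalue is isolated and simple, and its
eigenfunction is positive and decays exponentially. We define
\begin{equation}\label{AD}
A_D=\inf\left\{\tfrac12\|J\|^2:\ \phi\text{ is marginal}\right\},
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. The optimal fluctuation of
Refs.~\cite{LO,SF} is a stationary point of this problem. Our bounds
require the global minimum, so we prove that the two coincide.

For stable $\phi$ we have $\|\phi\|_{H^1}^2\ge2\int\phi^3$, and hence
$\int J\phi\ge\|\phi\|_{H^1}^2/2$. Thus $\|J\|$ bounds $\phi$ in $H^1$ and
in $L^4$. By the equation it then bounds $\phi$ in $H^2$, and therefore in
the maximum norm.

Take a minimizing sequence $\phi_i$. Translate and normalize it so that the
zero modes $\psi_i=\cG(2\phi_i\psi_i)$ have their maximum, equal to 1, at
the origin. Along a subsequence, $\phi_i$ and $\psi_i$ converge locally
uniformly and $J_i$ converges weakly in $L^2$. The limits satisfy
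$\psi=\cG(2\phi_*\psi)$, $0\le\psi\le1$ and $\psi(0)=1$. Since
$\phi_*\psi\in L^2$, the function $\psi$ is a non-negative zero mode in
$H^2$. Thus $\phi_*$ is marginal and attains the infimum.

Let $\cL=\cL_{\phi_*}$. Stationarity at fixed lowest eigenvalue gives
$\int J_*\cL\,\delta\phi=\nu\int\psi^2\delta\phi$ for all $\delta\phi$. The
choice $\delta\phi=\psi$ shows that the multiplier $\nu$ vanishes, so
$J_*\propto\psi$. As $\int\psi J_*=\int\psi\phi_*^2>0$, we can rescale
$\psi$ so that $J_*=\psi$. Differentiating the static equation we get
$\cL\nabla\phi_*=\nabla\psi$, while $\cL(\bx\psi)=-2\nabla\psi$. Hence each
component of $2\nabla\phi_*+\bx\psi$ is a multiple of $\psi$, and it
vanishes after a shift of the origin. It follows that $\phi_*$ is radial,
decreasing and positive, that $\psi=-2\phi_*'/r$, and that
\begin{equation}\label{bounce}
\phi_*''+\frac{D-3}{r}\phi_*'=\phi_*-\phi_*^2 .
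\end{equation}

In $D=3$ the only such solution is $\phi_*=\frac32\cosh^{-2}(r/2)$, and
\begin{equation}
A_3=8\pi\int_0^\infty\phi_*'^2dr=\frac{24\pi}{5}.
\end{equation}
In $D=2$ the limit $r\to0$ of Eq.~(\ref{bounce}) gives $\phi_*(0)=1$.
Multiplying the equation by $\phi_*'$ and integrating, we obtain
$\int_0^\infty\phi_*'^2dr/r=1/6$, so $A_2=4\pi/6$.

Finally, every source with $\|J\|^2/2<A_D$ has a stable solution. To see
this, consider the set of $\theta\in[0,1]$ for which $\theta J$ has a
solution with strictly positive $\cL_\phi$. It contains 0 and is open by
the implicit function theorem. It is also closed: by the $H^2$ bound a
subsequence of such solutions has a stable limit, and by Eq.~(\ref{AD}) this
limit is not marginal. Hence the set contains 1.

\section{Persistence of the plateau away from droplets}

Here we construct an upper barrier in a region where the noise is
sub-critical. Fix $A<A_D$, choose $\theta<1$ with $A/\theta^2<A_D$, and set
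$\delta=(1-\theta)/12$. Given $J$ with $\|J\|^2/2\le A$, let $\phi_J$ be a
stable solution for the source $|J|/\theta$, and let
$\rho_J=\theta\phi_J^2+(1-\theta)/4$. Then $\rho_J\le C$, and convexity of
the square gives
\begin{equation}\label{convex}
(\cG|J|+3\delta+\cG\rho_J)^2
=\left(\theta\phi_J+\tfrac{1-\theta}{2}\right)^2\le\rho_J .
\end{equation}

We cover space with cubes of side $2L$ centered on a lattice of spacing
$L$. Let $\chi_i$ be the associated partition of unity made of products of
tent functions. We call cube $i$ good if $|Z|\le\cG|J_i|+\delta$ on it, for
some $J_i$ with $\|J_i\|^2/2\le A$. For the other cubes we put $J_i=0$. Let
\begin{equation}
\zeta=|Z|\sum_{i\ \text{good}}\chi_i,\qquad\rho=\sum_i\chi_i\rho_{J_i}.
\end{equation}
Since $\sum_i|\chi_i(\bx)-\chi_i(\bx')|\le C|\bx-\bx'|/L$, we can fix $L$
so large that $\cG\rho\le\sum_i\chi_i\cG\rho_{J_i}+\delta$. Equation
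(\ref{convex}) and convexity then give
$(\zeta+\delta+\cG\rho)^2\le\rho$ everywhere. Therefore, when the equations
\begin{equation}
v_0=\cG(\zeta+v_0)^2,\qquad v_1=\delta+\cG(\zeta+v_1)^2
\end{equation}
are iterated from zero, the iterates increase and stay below
$\delta+\cG\rho$. The limits are bounded $C^2$ solutions with bounded
gradients, and $w=v_1-v_0\ge\delta$.

The operator $\cL_0=1-\nabla^2-2(\zeta+v_0)$ satisfies
$\cL_0w=\delta+w^2$. Let $W=\sum_{j=1}^D\cosh\mu x_j$ and $P=wW$. For a
small enough constant $\mu$,
\begin{equation}\label{P}
\cL_0P=(\delta+w^2-\mu^2w)W-2\nabla w\cdot\nabla W\ge\delta W/2 .
\end{equation}
We also have $\cL_0v_0=\zeta^2-v_0^2\le Z^2$. At the point where $v_0/P$ is
largest, $\cL_0v_0\ge(v_0/P)\cL_0P$. Hence
$v_0(0)\le C\sup(Z^2/W)\le CN^2$, where $N=N(0)$.

Suppose now that all cubes meeting the box $[-R,R]^D$ are good, so that
$\zeta=|Z|$ in the box. We take $f=v_0+\beta Pt^b$ with $\beta>0$. Because
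$\kappa(b,b)=0$, no term of order $t^{2b}$ appears:
\begin{multline}
E[f]=(\zeta+v_0)^2-(Z+v_0)^2\\
+\beta t^b\left[\cL_0P+2(\zeta-Z)P\right]>0 .
\end{multline}
At short times $v<0<f$. On the boundary of the box
$P\ge\delta e^{\mu R}/2$ and $N(\bx)\le(1+|\bx|)N$. By Eq.~(\ref{up}),
$f>v$ there if $\beta=C(1+N)^ne^{-\mu R/2}$. We conclude that
\begin{equation}\label{frozen}
v(0,t)\le CN^2+C(1+N)^ne^{-\mu R/2}\,t^b .
\end{equation}

To estimate the probability of a bad cube we use the Gaussian isoperimetric
inequality \cite{Borell}. In our notation it states that if $Z$ belongs to
a set of functions with probability at least $1/2$, then with probability
at least $1-e^{-A/\eta^2}$ it differs from an element of this set by some
$\cG J$ with $\|J\|^2/2\le A$. For small $\eta$ we can take the set of
functions bounded by $\delta$ on the cube. Thus, for $R\ge1$,
\begin{equation}\label{pbad}
\text{Prob}\left[\text{Eq.~(\ref{frozen}) fails}\right]
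\le CR^De^{-A/\eta^2}.
\end{equation}

\section{Melting induced by a droplet}

We turn to lower barriers. Let $Z_*=\cG\psi$ and $v_*=\phi_*-Z_*$, so that
$(1-\nabla^2)v_*=\phi_*^2$. For a large radius $\ell$ we define
\begin{equation}
\gamma=C_1/\ell^2,\qquad U=\frac{\gamma}{8}\left(1-r^2/\ell^2\right)^{-2}.
\end{equation}
The constant $C_1$ is independent of $\ell$ and is chosen so that
$\nabla^2U\le U^2$. Note that $U\ge\gamma/8$, and that $U\le\gamma/4$ for
$r\le\ell/2$. We say that there is a droplet at the origin if $u=Z-Z_*$
satisfies
\begin{equation}\label{droplet}
\gamma\le u\le2\gamma\quad\text{for }r\le\ell .
\end{equation}

In the presence of a droplet we take $f=v_*-U-z+y$ for $r<\ell$, where now
\begin{equation}
z=\Lambda\psi\,(t^{-a}+t^{-a/2}),\quad
y=\beta\max(\psi-\gamma^2,0)\,t^b .
\end{equation}
We choose $\Lambda$ so that $\Lambda\psi\ge2$ on the ball. Then $f<v$ at
short times and near the boundary. The kink of $y$ is harmless: a contact
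at $\psi=\gamma^2$ would also be a contact for the smaller, smooth function
with $y=0$. Using $\cL\psi=0$ we obtain
\begin{align}
E[f]={}&\nabla^2U-U^2-u^2-2\phi_*u-(1-2\phi_*-2u)U\nonumber\\
&+\cL y-2(u-U)y\nonumber\\
&+2(u-U)z-Q(z,z)+2Q(z,y).\label{three}
\end{align}
We bound the three lines in turn, for large $\ell$ and with constants
independent of $\ell$.

The first line is at most $-U/2\le-\gamma/16$. For $r\le\ell/2$ this
follows from $U\le u$, and for $r>\ell/2$ from the smallness of $\phi_*$.

Since $\psi$ decays exponentially, $y$ vanishes for $r>\ell/2$. Where
$y>0$ we have $\cL y=\beta\gamma^2(2\phi_*-1)t^b$. This is positive only in
the fixed region $\phi_*>1/2$, so $\cL y\le C\gamma^2y$. As
$u-U\ge3\gamma/4$, the second line is at most $-\gamma y$.

In the third line $Q(z,z)\ge cz\omega$, where
$\omega=\Lambda\psi t^{-a/2}$. From $z\le\omega+\omega^2$ we get
$Q(z,z)\ge cz\min(z,1)$. Furthermore, $2Q(z,y)\le C_2zy$. There is a time
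after which $C_2z\le\gamma$, and we choose $\beta$ so small that
$C_2y\le\gamma$ up to this time. Then $2Q(z,y)\le\gamma(y+z)$ at all times.

Adding these bounds we find
\begin{equation}
E[f]\le-\frac{\gamma}{16}+5\gamma z-cz\min(z,1)
\le-\frac{\gamma}{16}+C\gamma^2,
\end{equation}
which is negative for large $\ell$. Thus $v>f$. From now on $\ell$ is fixed
and constants may depend on it. We have shown that there are constants
$\beta_0>0$ and $T_0\ge1$ such that
\begin{equation}\label{core}
v\ge\beta_0t^b\quad\text{for }r\le1,\ t\ge T_0 .
\end{equation}

Next we show that the melting spreads, whatever the noise outside the
droplet. Let $R\ge1$ and let $\bar m$ be the maximum of $m$ for $r\le R+1$.
In the shell $1\le r\le R+1$ we take
\begin{equation}
\begin{split}
f&=-2t^{-a}-(C_0+1)\bar m+y,\\
y&=\beta_1\left(e^{-\mu'r}-e^{-\mu'(R+1)}\right)t^b,
\end{split}
\end{equation}
where $\beta_1>0$ is smaller than $\beta_0$, $T_0^{-b}$ and
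$1/(2\kappa)$, with $\kappa=\kappa(-a,b)$. By Eq.~(\ref{low}), $f<v$
wherever $y<1$. This covers all times $t\le T_0$ and the outer boundary. On
the inner boundary Eq.~(\ref{core}) gives $f<v$ for $t\ge T_0$. Dropping
negative terms we get
\begin{equation}
E[f]<(C\bar m-\nabla^2)y+2t^{-a}(2\kappa y-1).
\end{equation}
The last term is negative for $t\le1$ and at most $4\kappa y$ for $t\ge1$.
Moreover, $\nabla^2y\ge\mu'(\mu'-2)y$ for $\mu'\ge2$. Hence $E[f]<0$ if
$\mu'$ is a large enough multiple of $\sqrt{\bar m}$. Together with
Eqs.~(\ref{low}) and (\ref{core}), this shows that at all points within a
distance $R$ of a droplet
\begin{equation}\label{melt}
v\ge c\,e^{-CR\sqrt{\bar m}}\,t^b-2t^{-a}-C\bar m .
\end{equation}

It remains to count droplets. Let $\chi$ be a smooth cut-off function equal
to 1 for $r\le1$ and to 0 for $r\ge2$. We set
$Y=(Z_*+3\gamma/2)\chi(\bx/\ell)$, $J_\ell=(1-\nabla^2)Y$ and
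$A_\ell'=\|J_\ell\|^2/2$. Since $\gamma\ell^{D/2}\to0$ for $D\le3$, we have
$J_\ell\to\psi$ in $L^2$ and $A_\ell'\to A_D$ as $\ell\to\infty$. The
translates of $J_\ell$ to the sites $\bx_i$ of a lattice of spacing $4\ell$
are orthogonal. Projecting the white noise on them we get
\begin{equation}
Z(\bx)=\sum_iX_i\,Y(\bx-\bx_i)+Z_\perp(\bx).
\end{equation}
The $X_i$ are centered Gaussian variables of variance $\eta^2/(2A_\ell')$.
They are independent of each other and of the field $Z_\perp$, whose law is
periodic.

There is a droplet at $\bx_i$ if two conditions hold. The first is
$|X_i-1|\max Y\le\gamma/4$. The second is $|Z_\perp|\le\gamma/4$ within a
distance $\ell$ of $\bx_i$. Both have positive probability for every
$\eta$, the second because $Z_\perp$ is a continuous centered Gaussian
field. For small $\eta$ the first has probability at least
$e^{-A_\ell'/\eta^2}$, and the probability of the second tends to 1.

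\section{Relaxation times}

We can now derive Eqs.~(\ref{res1}--\ref{res3}). White noise is ergodic
under lattice translations, so for every $\eta>0$ there is almost surely a
droplet somewhere. Equation (\ref{melt}) then gives $B_->0$ at all points,
and Eq.~(\ref{up}) gives $B_+<\infty$. This proves Eq.~(\ref{res1}).

To bound averages from below we use Eq.~(\ref{core}) when there is a
droplet at the origin, and Eq.~(\ref{low}) otherwise. For small $\eta$ and
$t\ge T_0$ this gives
\begin{equation}
\langle B_-^q\rangle\ge ce^{-A_\ell'/\eta^2},\quad
\langle\phi\rangle\ge ce^{-A_\ell'/\eta^2}t^b-C .
\end{equation}
To bound them from above we use Eq.~(\ref{frozen}) with $R=\eta^{-3}$, for
which $e^{-\mu R/2}$ is negligible. When Eq.~(\ref{frozen}) fails we use
Eq.~(\ref{up}). All moments of $N$ are bounded, so Eq.~(\ref{pbad}) and
H\"older's inequality give
\begin{equation}
\begin{split}
\langle B_+^q\rangle&\le e^{-(A-o(1))/\eta^2},\\
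\langle\phi\rangle&\le C\eta^2+e^{-(A-o(1))/\eta^2}t^b .
\end{split}
\end{equation}
The time $\tau$ is defined by $\langle\phi\rangle=1/2$, and both $A$ and
$A_\ell'$ can be taken arbitrarily close to $A_D$. This proves
Eq.~(\ref{res2}).

Finally, let $R=\exp(A''/D\eta^2)$. If $0<A''<A$, then Eq.~(\ref{frozen})
holds with probability tending to 1. Since $|Z(0)|\le N\to0$ in
probability, we get $\ln\tau(0)\ge cR$. If instead $A''>A_\ell'$, then with
probability tending to 1 some site within a distance $R$ of the origin
satisfies the first droplet condition. By independence, the nearest such
site also satisfies the second one with probability tending to 1. In
addition $\bar m\le1+C\eta\sqrt{\ln R}\le C$, again with probability tending
to 1. Equation (\ref{melt}) then gives $\ln\tau(0)\le CR$. Letting $A''$
approach $A_D$ from both sides proves Eq.~(\ref{res3}).

\section{Discussion}

The ladder cancellation of Ref.~\cite{SFH} concerns a subset of diagrams in
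the limit $\epsilon\to0$. Equation (\ref{res1}) shows that, when all leading
divergences are re-summed as in Refs.~\cite{Rizzo,LJS}, no point remains
arrested at any $\epsilon>0$. The amplitude of the decay is of order
$e^{-A_D/\eta^2}$, so it is invisible at any finite order of the expansion.
In the original variables, Eq.~(\ref{res2}) for $D=3$ reads
\begin{equation}\label{final}
\ln\tau\simeq\frac{96\sqrt2\,\pi}{5b}\,
\frac{\alpha^{3/2}\sigma^{5/4}}{(1-\lambda)^{3/4}\Delta\sigma^2}.
\end{equation}
It replaces the law $\ln\tau\propto\sigma^2$ obtained without the gradient
term \cite{RV1}. For Percus-Yevick hard spheres, Ref.~\cite{LJS} reports
$\lambda=0.735$, $\alpha=0.0708$ and $\Delta\sigma^2=0.0045$. With these
values $b\approx0.58$, and Eq.~(\ref{final}) becomes
$\ln\tau\simeq1.7\times10^3\,\sigma^{5/4}$, with no adjustable parameter.

In Ref.~\cite{RV2} the viscosity is identified with
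$\langle B\rangle^{-1/b}$ and the diffusion coefficient with
$\langle B^{1/b}\rangle$. By Eq.~(\ref{res2}), these quantities obey a
fractional Stokes-Einstein relation whose asymptotic exponent is exactly
$b$. This result of the simplified model \cite{RV1} therefore survives the
inclusion of the gradient term.

The double exponential in Eq.~(\ref{res3}) has a simple origin. Without
noise, $\phi=e^{-x_1}t^b$ solves $(1-\nabla^2)\phi=Q(\phi,\phi)$, since both
sides vanish. It describes a front that advances as $b\ln t$. Equations
(\ref{frozen}) and (\ref{melt}) show that the advance remains logarithmic
in the presence of noise. A typical point has to wait for a front that
starts a distance of order $e^{A_D/D\eta^2}$ away. Thus, when the averaged
correlator leaves the plateau, the fraction of the system that has relaxed
is still vanishingly small.

We stress that our results are statements about solutions of
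Eq.~(\ref{sbr}), whose connection with a fluid rests on
Refs.~\cite{Rizzo,LJS}. They fix the leading exponents but not the
pre-exponential factors. Moreover, Eq.~(\ref{sbr}) describes a fluid only
while $g$ is small, and this condition fails first inside the droplets
\cite{RV2}. Equation (\ref{res3}) shows how slowly the $\beta$-relaxation
mechanism alone spreads mobility. Whether the $\alpha$-relaxation of the
droplet cores speeds up this spreading is an open question.

\end{document}
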